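\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Rigidity without star-shapedness]{Spacetime reflections and rigidity of hypersurfaces with constant higher order mean curvature in Schwarzschild space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a reflection method for the Riemannian Schwarzschild manifold, based on a symmetry of the Schwarzschild--de Sitter spacetime. First, we prove that a closed embedded hypersurface with constant $H_k$, or constant $H_k/H_l$, is a centered sphere as soon as one of its points lies outside a fixed neighborhood of the horizon. No star-shapedness, convexity, stability or homological condition is assumed. Second, we show that Alexandrov's theorem for general elliptic Weingarten relations fails in the Schwarzschild manifold, even for strictly convex spheres arbitrarily far from the horizon.
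\end{abstract}

\maketitle

\section{Motivation and Main Results}

By the reflection principle of A. D. Alexandrov \cite{Ale}, a closed embedded hypersurface of Euclidean space is a round sphere if its principal curvatures satisfy an elliptic relation. The case of constant higher order mean curvature $H_k$ in space forms is treated by A. Ros \cite{Ros}, N. Korevaar \cite{Kor}, and S. Montiel and A. Ros \cite{MR}. For recent work on the immersed case, see F. Li \cite{Li} and J. You and H. Zhang \cite{YZ}.

A warped product generally has too few isometries for this principle. In 1999, S. Montiel \cite{Mon} used integral formulas to classify star-shaped hypersurfaces of constant mean curvature in a class of such spaces. In 2013, S. Brendle \cite{B} removed the star-shapedness for a class containing the Schwarzschild manifold; see \cite{BX} for a recent weighted version. For $k\ge2$, S. Brendle and M. Eichmair \cite{BE} showed that convex, star-shaped hypersurfaces with constant $H_k$ are slices. Their theorem was extended by H. Li, Y. Wei and C. Xiong \cite{LWX}, by J. Wu and C. Xia \cite{WX}, and by K.-K. Kwong, H. Lee and J. Pyo \cite{KLP}, who allow quotients and radially weighted combinations of the $H_k$.

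These results for $k\ge2$ all retain the star-shapedness. The higher Hsiung--Minkowski formulas contain a curvature term with the sign of the support function, and the proofs need this sign. The natural question is whether Brendle's theorem holds for $H_k$ with no assumption on the shape. In this paper, we answer it for all hypersurfaces that are not confined to a fixed neighborhood of the horizon.

Let $n\ge2$ and $m>0$. The Schwarzschild manifold is
\[
M^{n+1}=\big(\mathbb S^n\times(0,\infty),\ \bar g=dr^2+h(r)^2g_{\mathbb S^n}\big),\qquad h'=\sqrt{1-mh^{1-n}}>0,\quad h(0)^{n-1}=m .
\]
The hypersurfaces $\mathbb S^n\times\{r_0\}$ are called slices. We write $H_k$ for the normalized $k$-th mean curvature with respect to the outward normal, and $H_0=1$. Closed hypersurfaces are assumed connected. At an outermost point, where $r$ is largest, all principal curvatures are at least $h'/h$. So if $H_k/H_l$ is defined and constant, it equals $\Lambda^{k-l}$ for some $\Lambda>0$.

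\begin{theorem}\label{main}
There is a constant $C_n$, depending only on $n$, with the following property. Let $0\le l<k\le n$ and $k\ge2$. Let $\Sigma$ be a closed hypersurface embedded in $M^{n+1}$ with constant $H_k/H_l=\Lambda^{k-l}$. If
\begin{equation}\label{hyp}
\Lambda\,h'h^n\ge C_n\,m
\end{equation}
at an outermost point of $\Sigma$, then $\Sigma$ is a slice.
\end{theorem}

Since $\Lambda\ge h'/h$ at that point, the left side of \eqref{hyp} is at least $h^{n-1}-m$. This gives a statement with no condition on $\Lambda$.

\begin{corollary}\label{cor}
Every closed embedded hypersurface with constant $H_k$, or constant $H_k/H_l$, which is not contained in $\{h^{n-1}\le(C_n+1)m\}$ is a slice. In particular, this holds whenever the enclosed volume is sufficiently large.
\end{corollary}

The case $k=1$ of the corollary is contained in Brendle's theorem. Condition \eqref{hyp} concerns a single point. The rest of $\Sigma$ may have any topology, may come arbitrarily close to the horizon, and need not enclose it. We do not settle the question for hypersurfaces violating \eqref{hyp}, and we do not compute $C_n$.

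Theorem \ref{main} depends on the concavity of $(H_k/H_l)^{1/(k-l)}$. In contrast with the space forms, ellipticity is not enough.

\begin{theorem}\label{second}
For every $R>0$ there are an exponent $q>1$ and a strictly convex sphere embedded in $\{h>R\}\subset M^{n+1}$, not enclosing the horizon, on which $\kappa_1^q+\dots+\kappa_n^q$ is constant. Here $\kappa_1,\dots,\kappa_n$ are the principal curvatures.
\end{theorem}

Both proofs regard $M$ as an umbilical slice of the Schwarzschild--de Sitter spacetime. This slicing goes back to G. C. McVittie \cite{McV}. The use of null hypersurfaces in Alexandrov type theorems is due to M.-T. Wang, Y.-K. Wang and X. Zhang \cite{WWZ}. Our starting point is that, beyond the cosmological horizon, reversal of the static time is a \emph{spatial} reflection. We reflect an outer cap of $\Sigma$ into the domain of dependence of the enclosed region, and compare curvatures along a light ray.

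For $k\ge2$ the Weyl tensor contributes an error of indefinite sign. We cancel it by deforming the reflection along the null hypersurface of a rotational cap. The deformation is controlled by a sharp form of the height estimate of J. Serrin \cite{Ser} and H. Rosenberg \cite{Rsb}. The sign that decides both theorems appears only at order $m^2$.

\section{Preliminaries}

Put $f=h'$ and $X=h\partial_r=\bar\nabla\psi$, where $\psi'(r)=h$, and put $\omega=\frac{n+1}2mh^{-n-1}$. Then $\bar\nabla X=fI$ and $\bar\nabla^2f=f\,\mathrm{Ric}$. The sectional curvature is $-\frac{n-1}{n+1}\omega$ on planes containing $\partial_r$, and $\frac2{n+1}\omega$ on planes orthogonal to it.

For a hypersurface with unit normal $\nu$, we write
\[
A=\bar\nabla\nu,\qquad Y=A-I,\qquad u=\langle X,\nu\rangle,\qquad \xi=X-u\nu .
\]
We use orthonormal frames whose first vector $e$ is parallel to $\xi$. By the Codazzi equation,
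\begin{equation}\label{hess}
\begin{gathered}
\nabla\psi=\xi,\qquad \nabla^2\psi=fI-uA,\qquad \nabla u=A\xi,\\
\nabla^2u=\nabla_\xi A+fA-uA^2-\omega uh^{-2}\big(|\xi|^2I-\xi\otimes\xi\big).
\end{gathered}
\end{equation}

Let $F=(H_k/H_l)^{1/(k-l)}$. On the G{\aa}rding cone $\Gamma_k$ this function is smooth, concave and homogeneous of degree one. Its derivative $F^{ij}$ is positive definite, and $F$ vanishes on $\partial\Gamma_k$. The Newton--Maclaurin inequalities give
\begin{equation}\label{NM}
F^{ij}(A^2)_{ij}=\frac F{k-l}\Big((n-l)\frac{H_{l+1}}{H_l}-(n-k)\frac{H_{k+1}}{H_k}\Big)\ge F^2 .
\end{equation}
They also show that $F$ is at least the harmonic mean $H_n/H_{n-1}$ when $A>0$.

A hypersurface as in Theorem \ref{main} has $H_k>0$ and an elliptic point, so $A\in\Gamma_k$ everywhere. We rescale so that $F=1$ on it. Put $L=F^{ij}\nabla_i\nabla_j$ and $\cT=\sum F^{ii}\ge1$. By \eqref{hess} and \eqref{NM}, at points where $u\ge0$,
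\begin{equation}\label{LP}
L(u-\psi)\le-f(\cT-1)-\omega uh^{-2}|\xi|^2(\cT-F^{11})\le0 .
\end{equation}
For a function $\chi$ of $\psi$ we have
\begin{equation}\label{Lchi}
L\chi=\chi'(f\cT-u)+\chi''|\xi|^2F^{11}.
\end{equation}

For a symmetric matrix $Y$, let $\mu(Y)$ be the number $t$ for which $I+Y-tI$ lies in $\Gamma_k\cap\{F=1\}$. The function $\mu$ is smooth, concave and strictly monotone, and $\mu(Y+tI)=\mu(Y)+t$. If $\mathring Y$ is the trace-free part of $Y$, then $n\mu(Y)\le\tr Y$ and
\begin{equation}\label{mu}
n\mu(Y)=\tr Y-\tfrac\beta2|\mathring Y|^2+O(|\mathring Y|^3),\qquad\beta=\frac{k+l-1}{n-1}\in(0,2].
\end{equation}

\begin{lemma}\label{alg}
\begin{enumerate}
\item If $\mu(Y)=0$, then $\cT-1\ge c\,\cT\min\{|Y|^2,1\}$ at $A=I+Y$.
\item For $\eta>0$ there is $c_\eta>0$ as follows. If $\mu(Y)\ge0$, $|Y|\ge\eta$, $\eta\le\alpha\le1$, $0\le\lambda\le2$ and $\lambda Y<I$, then
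\[
\mu\big(\alpha Y(I-\lambda Y)^{-1}\big)\ge c_\eta(1-\alpha+\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivative of $\mu$ is $\mu'=F^{ij}/\cT$, so $1-1/\cT=-\langle\mu'(Y),Y\rangle$. For $|Y|\le\eta_0$, with $\eta_0$ small, the claim follows from \eqref{mu}. Otherwise let $Y_0=\eta_0Y/|Y|$. Concavity gives $\mu(Y_0)\ge0$, and then \eqref{mu} gives $\mu(Y_0/2)\ge c$. By concavity again, $-\langle\mu'(Y),Y\rangle\ge\mu(Y_0/2)$.

(2) For $0\le t\le1$ let $Z=\alpha^tY(I-t\lambda Y)^{-1}$. Then $|Z|$ is bounded below, and $\dot Z=(\log\alpha)Z+\lambda\alpha^{-t}Z^2$. By (1) there is $c_1>0$ such that $\langle\mu'(Z),Z\rangle\le-c_1$ whenever $|\mu(Z)|\le c_1$. Since $\mu'$ is positive with trace one, we then also have $\langle\mu'(Z),Z^2\rangle\ge c_1^2$. So $\frac d{dt}\mu(Z)\ge c_1(1-\alpha)+c_1^2\lambda$ whenever $|\mu(Z)|\le c_1$, and the claim follows.
\end{proof}

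\begin{definition}[\textbf{Spacetime and fronts}]
On $\mathbb R\times M$ we use the Lorentzian metric
\[
\mathbf g=-f^2ds^2+(dr-h\,ds)^2+h^2g_{\mathbb S^n},
\]
with future directed timelike field $\partial_s+X$. The fronts of a null hypersurface $\cH$ are its intersections with the sets $\{s\}\times M$, oriented by the normal $\nu$ pointing to the future side of $\cH$. The quantities $u,\xi,Y$ at a point of $\cH$ are those of the front through that point.
\end{definition}

Locally $\cH=\{v=0\}$, with $v>0$ on the future side and
\begin{equation}\label{HJ}
\partial_sv+\langle X,\bar\nabla v\rangle=f|\bar\nabla v|.
\end{equation}
Thus $dv$ is a positive multiple of $(f-u)ds+\nu^\flat$. The generators of $\cH$ are tangent to $\partial_s+X-f\nu$, and the null second fundamental form for this vector is $-fY$. If $\Psi$ is a spacelike embedding of an open subset of $M$, we orient $\Psi^{-1}(\cH)$ by the gradient of $v\circ\Psi$.

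\begin{proposition}[\textbf{Transport and reflection}]\label{refl}
\begin{enumerate}
\item Along each generator,
\begin{equation}\label{ric}
\frac{dY}{ds}=fY^2+(f-\partial_\nu f)Y-f\omega h^{-2}|\xi|^2(n\,e\otimes e-I).
\end{equation}
In particular, the inequality $\tr Y\ge0$ is preserved towards the future.
\item On an interval where $h>f$, let $\Xi'(r)=2h/(h^2-f^2)$. Then $\iota(s,x)=(\Xi(r)-s,x)$ is an isometric involution preserving the time orientation. The quantities $u,Y$ of $\cH$ and $\tilde u,\tilde Y$ of $\iota\cH$ at corresponding points satisfy
\[
Y=\varkappa\tilde Y,\qquad f-u=-\varkappa(f-\tilde u),\qquad\varkappa=\frac{h^2+f^2-2fu}{h^2-f^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The fronts move with velocity $X-f\nu$. The conformal field $X$ contributes $-fA+(\partial_\nu f)I$ to $dA/ds$. The normal velocity contributes $\bar\nabla^2f-(\partial_\nu f)A+fA^2+fR_\nu$, where $R_\nu$ is the Jacobi curvature operator. On the front, $\mathrm{Ric}+R_\nu=\omega h^{-2}|\xi|^2(I-n\,e\otimes e)$. Adding the two contributions gives \eqref{ric}.

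(2) We have $\mathbf g=(h^2-f^2)\,ds\,(ds-d\Xi)+dr^2+h^2g_{\mathbb S^n}$, which is invariant under $\iota$. So is $r$, which increases along future directed causal curves where $h>f$. The $\partial_s$-component of $\iota_*(\partial_s+X-f\nu)$ is $\varkappa$. Hence $\iota_*$ maps the generator of $\cH$ to $\varkappa$ times the generator of $\iota\cH$. This gives the first identity. The second follows by taking inner products with $\partial_s$, since $\iota_*\partial_s=-\partial_s$.
\end{proof}

Let $\Sigma$ be closed and embedded, and let $\Omega$ be the component of $M\setminus\Sigma$ on which $r$ is bounded. Identify $M$ with $\{s=0\}$. The flow of $\partial_s+X$ carries $\Sigma$ along a timelike tube. Let $\cD\subset\{s\ge0\}$ be the set of points inside this tube which are not in the causal future $J^+(\Sigma)$.

Causal curves satisfy $|dr/ds-h|\le f$, and $h>f$ near the horizon. Hence $J^+(\Sigma)\cap\{s\le s_1\}$ is compact for each $s_1$. So $\cD$ is relatively open, and $\overline{\cD}$ is disjoint from the chronological future $I^+(\Sigma)$. Near $\Sigma$ we have $\cD=\{v<0,\ s\ge0\}$, where $v$ solves \eqref{HJ} with the signed distance to $\Sigma$ as initial value.

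\begin{lemma}\label{touch}
Let $\Psi$ be a spacelike embedding of a neighborhood of $x\in\overline\Omega$ into $\{s>0\}$. Suppose that $\Psi$ maps points of $\overline\Omega$ into $\overline{\cD}$, and that $\Psi(x)\in\partial\cD$. Then $x\in\Sigma$, and $\Psi(x)$ lies on a generator of the null hypersurface $\cH$ with initial front $\Sigma$. Moreover $\cH$ is smooth along this generator, including the endpoint. At $x$, the hypersurface $\Psi^{-1}(\cH)$ has the same normal as $\Sigma$, and its tensor $Y$ satisfies $Y\le Y_\Sigma$.
\end{lemma}

\begin{proof}
A point of $J^+(\Sigma)\setminus I^+(\Sigma)$ is joined to $\Sigma$ by a normal null geodesic without focal points before its end \cite[Theorem 10.51]{ON}. For $\Psi(x)$ this geodesic is inward, since an outward one would have to cross the tube. The future light cone of a slightly earlier point of the geodesic is transversal to $\Psi$, and its interior lies in $I^+(\Sigma)$. Hence $x\in\Sigma$ and the normals agree.

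The null hypersurface issuing from $\Psi(\Sigma)$ to the past along this geodesic avoids $I^+(\Sigma)$. So, shortly before the endpoint, its fronts touch those of $\cH$ from the inside. Thus the tensor $Y$ of $\cH$ stays bounded above, and by \eqref{ric} the endpoint is not focal. Finally, the future side of $\cH$ lies in $I^+(\Sigma)$, so $\Psi^{-1}(\cH)$ touches $\Sigma$ from the outside.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $\Sigma$ is closed and embedded with $F=1$, and $r_{\max}=\max_\Sigma r$. Condition \eqref{hyp} says that $m\le\delta fh^n$ at $r_{\max}$, where $\delta=1/C_n$ is as small as we please. We first treat a case in which an ordinary inversion suffices.

\begin{proposition}\label{near}
If $h(r_{\max})\le1.1$ and $\delta$ is small, then $\Sigma$ is a slice.
\end{proposition}

\begin{proof}
At $r_{\max}$ we have $f\le h$, so $mh^{1-n}\le\delta h^2$ there. Hence $m=O(\delta)$ and $h(r_{\max})\ge0.9$. Fix $h_1=e^{-400}$. For small $\delta$, the function $f$ is as close to $1$ as we please on $\{h\ge h_1^2/2\}$.

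Write $\bar g=h^2(dt^2+g_{\mathbb S^n})$. We apply Alexandrov's procedure to the reflections in the slices $\{r=r_0\}$ of this cylinder, decreasing $r_0$ from $r_{\max}$ while $h_0=h(r_0)\ge h_1$. Up to the first critical position, $u\ge0$ on the cap $\Sigma\cap\{r\ge r_0\}$. We claim that on the cap
\begin{equation}\label{strict}
u\ge\chi:=\tfrac75\big(\psi-\psi(r_0)\big)+\tfrac1{50}(r-r_0).
\end{equation}
A negative minimum of $u-\chi$ would be interior, with $u<\chi\le0.88$. There \eqref{LP} and \eqref{Lchi} give $L(u-\chi)\le-\frac25(f-u)+\frac1{50}<0$, which is impossible.

Let the subscripts $+$ and $-$ refer to a point of the cap and to its mirror image. The shape operator $A^*$ of the reflected cap satisfies
\[
h_+A=h_-A^*+(f_++f_-)\frac u{h_+}I .
\]
Since $\log h$ is convex in $t$, we have $h_+h_-\ge h_0^2$. So \eqref{strict} gives $u/h_+\ge\frac7{10}(h_+-h_-)$. By concavity and homogeneity, $F(A^*)<1$ wherever $A^*\in\Gamma_k$ and $h_+>h_0$. This excludes an interior contact with $\Sigma$. By Hopf's lemma it also excludes a tangency on $\{r=r_0\}$.

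Hence the procedure reaches $h_0=h_1$. The cap is then the graph of a function $t$ over an open subset of $\mathbb S^n$. By \eqref{strict}, $|\nabla t|\le100$ wherever $h\ge2h_1$. Since $0.9e^{-100\pi}>2h_1$, the graph is defined over all of $\mathbb S^n$. Thus $u>0$ on $\Sigma$. Now \eqref{LP} shows that $u-\psi$ is constant, and then that $\xi=0$.
\end{proof}

\subsection*{Normalization at a wall}
We call a slice $\{r=r_0\}$ a wall, and let $b$ and $\eps$ be the values of $f/h$ and $\omega$ on it. We assume that
\begin{equation}\label{range}
b\le b_0:=0.999,\qquad \eps/b\ \text{ is sufficiently small.}
\end{equation}
Translate $r$ and $\psi$ so that they vanish on the wall. Divide $h$ by its value there, and rescale the fiber metric and $s$ so that $\bar g$ and $\mathbf g$ are unchanged. Then
\[
h''=\tfrac{n-1}{n+1}\eps h^{-n},\qquad h(0)=1,\qquad h'(0)=b,\qquad\omega=\eps h^{-n-1},
\]
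and the fiber has curvature $b^2+\frac2{n+1}\eps$. We work in $r\le2$.

The local geometry, the map $\iota$, and equations \eqref{HJ} and \eqref{ric} depend smoothly on $(b,\eps)$, also at $b=0$. Therefore the constants $c,C$ and the $O$-terms below are uniform in $b\in[0,b_0]$. All expansions are Taylor expansions of smooth functions, and they may be differentiated in $\psi$ and $u$.

For $\eps=0$ the metric is flat, $f=b$ and $h^2=1+2b\psi$. Put $\rho=\sqrt{1-b^2}$. A unit sphere with $u=b$ on the wall meets it in an equator. On its outer hemisphere,
\[
u=b+\psi,\qquad|\xi|^2=\rho^2-\psi^2,\qquad0\le\psi\le\rho .
\]
The Laplacian of a function $\chi(\psi)$ there is $\Delta_0\chi=(\rho^2-\psi^2)\chi''-n\psi\chi'$.

We shall construct a map $\Psi=\iota\circ\Pi$ which fixes the wall. Here $\Pi$ preserves the fiber coordinate, depends otherwise only on $r$, and is $O(\eps)$-close to the inclusion of $M$. Let $\cH$ be a null hypersurface which is smooth along a generator from $\{s=0\}$ to $\Psi(x)$. We use the following notation:
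\begin{itemize}
\item $\psi,u,\xi,Y$ are the data of $\Psi^{-1}(\cH)$ at $x$;
\item $Y'$ is the tensor of $\iota\cH$ at $\Pi(x)$;
\item $Y_*$ is the tensor of $\cH$ at a starting point on the generator, chosen below.
\end{itemize}
Up to rotation, the generator is determined by $(\psi,u)$.

\subsection*{The error produced by the Weyl term}
For $\eps=0$, the point $\Psi(x)$ has time $S$ with $e^{bS}=1+\lambda$. By Proposition \ref{refl}, an initial tensor $Y_*$ at $s=0$ leads to $Y'=\alpha Y_*(I-\lambda Y_*)^{-1}$, where
\begin{equation}\label{flat}
\lambda=\frac{2b\psi}{\rho^2},\qquad\alpha=e^{bS}\varkappa=1-\frac{2b\bar p}{\rho^2},\qquad\bar p=u-u_0-\psi,
\end{equation}
and $u_0=b$. For $\eps>0$ we keep the definitions of $\lambda$ and $\alpha$ in terms of $\psi$ and $\bar p$, with a number $u_0=b+O(\eps)$ specified in \eqref{wall}. We only consider data with $\psi\ge0$, $\bar p\ge0$ and $u\le h$. These satisfy
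\begin{equation}\label{psimax}
\psi\le\rho+O(\eps),\qquad c\le\alpha\le1 .
\end{equation}

A long generator may pass near the horizon, so we discard its initial part. Fix $1<\lambda_0<\lambda_1<\lambda_2<1/b_0$. There are two overlapping cases.
\begin{itemize}
\item \emph{Short case}, $\lambda\le\lambda_2$. We start at $s=0$, and put $\lambda_*=\lambda$, $\mu_*=\mu$, $\beta_*=\beta$.
\item \emph{Long case}, $\lambda\ge\lambda_1$. We start a time $b^{-1}\log(1+\lambda_0)$ before the endpoint, and put $\lambda_*=\lambda_0$, $\mu_*=\frac1n\tr$, $\beta_*=0$. Here $b,\psi\ge c$.
\end{itemize}
In both cases let $\alpha_*=\alpha(1+\lambda_*)/(1+\lambda)$. For $\eps=0$ we have $dh/ds\le b(h+b)$, so $h\ge(1-b\lambda_*)/(1+\lambda_*)\ge c$ on the retained part. Our smoothness convention therefore applies to that part. If the initial front of $\cH$ is part of $\Sigma$, then Proposition \ref{refl}(1) gives, in both cases,
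\begin{equation}\label{start}
\mu_*(Y_*)\ge0 .
\end{equation}

After using an integrating factor and changing the parameter, \eqref{ric} becomes
\begin{equation}\label{hat}
\frac{d\hat Y}{d\sigma}=\hat Y^2-\eps|\xi|^2w(\sigma)(n\,e\otimes e-I),\qquad\hat Y(0)=Y_* .
\end{equation}
Here $\sigma$ runs up to $\lambda_*+O(\eps)$, and $Y'$ is $\alpha_*+O(\eps)$ times the final value of $\hat Y$. We have $c\le w\le C$, because the angular momentum $|\bar\nabla v|\,|\xi|$ is preserved by the generators, by $\iota$ and by $\Pi$. Let $W(\sigma)=\int_\sigma^{\lambda_*}w$, computed at $\eps=0$. To first order in $(\eps,Y')$,
\begin{equation}\label{first}
\hat Y(\sigma)=Y'/\alpha_*+\eps|\xi|^2W(\sigma)(n\,e\otimes e-I).
\end{equation}
Taking the trace of \eqref{hat} and using \eqref{mu}, we find, up to terms of third order,
\begin{equation}\label{trace}
-n\alpha_*\mu_*(Y_*)=-(1+O(\eps))\tr Y'+\alpha_*\int_0^{\lambda_*}|\hat Y|^2d\sigma+\frac{\alpha_*\beta_*}2|\mathring Y_*|^2 .
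\end{equation}
Inserting \eqref{first} produces the indefinite term $\eps a_*|\xi|^2\mathring Y'_{11}$, where
\[
a_*=n\Big(\beta_*W(0)+2\int_0^{\lambda_*}W\,d\sigma\Big).
\]
Choose a smooth cutoff $0\le\vartheta(\lambda)\le1$, equal to $1$ for $\lambda\le\lambda_1$ and to $0$ for $\lambda\ge\lambda_2$. Define
\[
a(\psi)=\vartheta\,a_{\rm short}+(1-\vartheta)\,a_{\rm long},\qquad\text{evaluated at }u=b+\psi .
\]
The function $a/b$ is smooth, also at $b=0$. It vanishes at $\psi=0$. Since $\beta>0$, it is positive for $0<\psi\le\rho$, also at $b=0$.

\subsection*{The deformed reflection}
Let $\cC$ be a rotational cap with $H_1=1$, close to the hemisphere above and extended slightly past the wall. Such caps are obtained by solving a Dirichlet problem near the pole and continuing with the profile equation. They depend smoothly on $b$, $\eps$ and the height of the pole. On $\cC$ we have $u=U(\psi)$ for a smooth function $U$. As the flat case shows, we may use $U(0)$ as the parameter instead of the height. We shall take $U(0)=b+O(\eps)$. By \eqref{hess},
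\begin{equation}\label{U1}
U=U(0)+\psi+\eps U_1+O(\eps^2),\qquad\Delta_0U_1=-(n-1)h^{-n-3}(b+\psi)(\rho^2-\psi^2),
\end{equation}
with $U_1(0)=0$. Integration over polar caps shows that $U_1'>0$ on $[0,\rho)$. Since $\nabla u=A\xi$, the cap has $Y_{11}=\eps U_1'+O(\eps^2)$. We put
\[
p=u-U(\psi).
\]

Let $\cH_{\cC}$ be the null hypersurface with initial front $\cC$, for small $|s|$. On it $u$ is a function of $(s,r)$, which we again call $U$. All functions defined up to the pole are extended smoothly beyond it. The field
\[
V=U\partial_s+(U-f)X
\]
is tangent to $\cH_{\cC}$, because $(f-u)ds+\nu^\flat$ takes the value $f(U-u)$ on it.

We now choose two functions of $\psi$. The first is given by
\begin{equation}\label{gamma}
\gamma'=\frac a{2b}+j,\qquad |j|\le1 .
\end{equation}
We fix $\gamma(0)$ so negative that, for all data under consideration,
\[
Q:=-\big(\gamma''|\xi|^2+n(b-u)\gamma'+n\gamma\big)\ge1 .
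\]
The second function $\zeta$ is a small positive multiple of a function equal to $\psi^2$ near $0$ and to $1$ near $\rho$. Then $\Delta_0\zeta+n\zeta>0$ near both endpoints, and so
\begin{equation}\label{margin}
\Delta_0\zeta+n\zeta+\frac ab(\rho^2-\psi^2)U_1'\ge c\qquad\text{on }[0,\rho].
\end{equation}

\begin{definition}[\textbf{Deformed reflection}]
The point $\Pi(x)$ is obtained from $(0,x)$ by following $V$ for the time $\eps\gamma(\psi(x))$, and then $\partial_s+X$ for the time $\eps^2\zeta(\psi(x))$. We put $\Psi=\iota\circ\Pi$.
\end{definition}

Three constants remain to be chosen: $U(0)$, $j$, and the additive constant in $\Xi$.

We first require that $\Pi$ map the wall into $\{r=0\}$. This says that $(U-f)h$ has mean zero along a flow line of duration $\eps\gamma(0)$. The implicit function theorem gives a solution $U(0)=b+O(\eps)$. We then choose the constant in $\Xi$ so that $\Psi$ fixes the wall.

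Next, $\mathbf g(V,\partial_r)=-fh$, and on the wall $\mathbf g(\partial_rV,\partial_r)=(U-f)f-f'h=O(\eps)$. Hence $|\Pi_*\partial_r|^2=1-2b\eps j+O(\eps^2)$ there. We choose the unique $j=O(\eps/b)$ which makes this equal to $1$. Then $d\Psi$ is an isometry along the wall. The map $\Psi$ is spacelike, sends $\{r>0\}$ into $\{s>0\}$, and depends smoothly on the wall.

On the wall, $\Psi_*\partial_r=S'\partial_s+R'\partial_r$ with $S'=2/\rho^2+O(\eps)$ and $R'=1+O(\eps)$. Let $v$ solve \eqref{HJ}. At a point of the wall where $|\bar\nabla v|=1$, put $u^-=\langle X,\bar\nabla v\rangle$. Then
\begin{equation}\label{wall}
d(v\circ\Psi)-d(v|_M)=-(S'+1-R')(u^--u_0)\,dr,\qquad u_0:=\frac{bS'}{S'+1-R'} .
\end{equation}
We need the more precise estimate
\begin{equation}\label{u0}
u_0=U(0)+O(\eps^2).
\end{equation}
By the mean zero condition, the values of $U-f$ at the two ends of the flow line are opposite up to $O(\eps^2)$. By Proposition \ref{refl}(2), $\iota\cH_{\cC}$ therefore has $u^-=U(0)+O(\eps^2)$ on the wall. Its preimage under $\Psi$ is tangent to $\cC$ there. So the two normals in \eqref{wall} differ by $O(\eps^2)$. They make a definite angle with $\partial_r$, and \eqref{u0} follows.

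\begin{lemma}[\textbf{Height estimates}]\label{height}
Suppose the cap $\Sigma\cap\{r\ge0\}$ lies in $\{r\le2\}$, satisfies $u\ge0$, and satisfies $u\ge u_0$ on the wall. Then on the cap
\begin{equation}\label{adm}
\bar p\ge0,\qquad p\ge-C\eps^2/b .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{LP}. For the second, let $\chi(\psi)$ solve $\Delta_0\chi=-n$ on the hemisphere with $\chi(0)=0$. Put
\[
G=\bar p-\eps U_1+\eta\chi,\qquad\eta=C_1\eps^2/b\le\eps .
\]
A negative minimum of $G$ is interior. There $0\le\bar p\le C\eps$, so $u=b+\psi+O(\eps)$ and $|\xi|^2=\rho^2-\psi^2+O(\eps)$. With $\theta=\min\{|Y|,1\}$ we have $F^{ij}=\frac1n\delta^{ij}+O(\cT\theta)$. By \eqref{U1}, the curvature term in \eqref{LP} cancels $-\eps LU_1$ to leading order. Hence \eqref{Lchi} and Lemma \ref{alg}(1) give
\[
LG\le-cb\,\cT\theta^2+C\eps\,\cT\theta+C\eps^2-\eta .
\]
Since $\cT$ is bounded where $|Y|\le1$, the right side is negative if $C_1$ is large and $\eps/b$ is small. This contradiction shows that $G\ge0$. Now use \eqref{U1} and \eqref{u0}.
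\end{proof}

The following inequality is the main step.

\begin{proposition}\label{key}
Let the initial front of $\cH$ be part of $\Sigma$. Suppose the data of $\Psi^{-1}(\cH)$ at $x$ satisfy $\psi\ge0$ and \eqref{adm}. Then $\mu(Y)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the map $Y_*\mapsto Y$.} This map is the Riccati flow \eqref{ric} followed by a pull-back. The pull-back acts on $Y$ by a congruence and a translation. By rotational symmetry,
\begin{equation}\label{mob}
Y=B+P(I-Y_*N)^{-1}Y_*P,
\end{equation}
where $B,P,N$ are diagonal matrices depending smoothly on $(\psi,u)$. After changing the sign of $e$ in one frame if necessary, they are $O(\eps)$-close to $0$, $\sqrt{\alpha_*}I$ and $\lambda_*I$. For $\psi>0$, the absence of focal points gives $Y_*<N^{-1}$.

On the wall, $N=0$, and $P$ is scalar because $d\Psi$ is an isometry there. We call the data $\psi=\bar p=0$ the corner. By \eqref{wall}, at the corner $\Psi^{-1}(\cH)$ is tangent to the initial front. The two hypersurfaces also have the same intersection with the wall, so their second fundamental forms agree on $e^\perp$. Thus, for some number $\tau$,
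\begin{equation}\label{corner}
Y=Y_*+\tau\,e\otimes e\qquad\text{at the corner.}
\end{equation}

\emph{Step 2: the effect of $\Pi$.} We compute to first order in $\eps$, for bounded $Y'$. This may be done in the flat metric. Following the generator of $\iota\cH$ from $\Pi(x)$ to $s=0$ leads to the point $x-b\eps\gamma(\xi+p\nu)$. By \eqref{ric}, the tensor there is $Y'-b\eps\gamma U(Y'+Y'^2)$. The variation field $b\eps\gamma(\xi+p\nu)$ changes $A$ by
\[
b\eps\big(\gamma\nabla_\xi A-\nabla^2(\gamma p)-\gamma pA^2\big).
\]
By \eqref{hess}, $\nabla p=Y\xi$ and $\nabla^2p=\nabla_\xi A+Y(bI-uA)$. The terms $\nabla_\xi A$ and $Y'^2$ cancel, and we obtain
\begin{equation}\label{Pi}
Y=(1+O(\eps))Y'-b\eps\big(pK+\gamma'(\xi\otimes Y'\xi+Y'\xi\otimes\xi)\big)+O(\eps^2).
\end{equation}
Here the first factor is scalar, and $K=\gamma''\xi\otimes\xi+(\gamma+(b-u)\gamma')I$. Note that $\tr K=-Q$.

We also need the trace of the term of order $\eps^2$. Suppose first that $\zeta=0$. Then $\Pi^{-1}(\cH_{\cC})=\cC$ exactly. For this null hypersurface, $p=0$, $\tr Y=0$ and $Y'_{11}=\eps U_1'+O(\eps^2)$. Moreover $\tr Y'=O(\eps^3)$, by the trace of \eqref{ric} over a time $O(\eps)$. This determines the required term at the data of $\cC$, and hence everywhere up to $O(\eps^2|p|)$. (Just beyond the pole, $|p|$ still bounds the distance to those data, because $u\le h$.)

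The function $\zeta$ adds the variation field $-b\eps^2\zeta\nu$. Using \eqref{gamma} and $bj=O(\eps)$, we conclude that
\begin{equation}\label{trPi}
\begin{split}
\tr Y={}&(1+O(\eps))\tr Y'+b\eps Qp-\eps a|\xi|^2(Y'_{11}-\eps U_1')\\
&+b\eps^2(\Delta_0\zeta+n\zeta)+O\big(\eps^2(|p|+|Y'|+\eps)\big).
\end{split}
\end{equation}

\emph{Step 3: expansion near an umbilic.} Let $Y$ be a small matrix with $\mu(Y)=0$, and put $y=\mathring Y$. Then $\tr Y=\frac\beta2|y|^2+O(|y|^3)$. Define $Y_*$ by \eqref{mob}, and put $D_*=-n\alpha_*\mu_*(Y_*)$. Combining \eqref{first}, \eqref{trace}, \eqref{Pi} and \eqref{trPi} gives
\begin{equation}\label{D}
\begin{split}
D_*={}&\Big(\frac{\lambda_*+\beta_*/2}{\alpha_*}-\frac\beta2\Big)|y|^2+\eps(a_*-a)|\xi|^2y_{11}+\eps^2d_*\\
&+b\eps^2\Big(\Delta_0\zeta+n\zeta+\frac ab(\rho^2-\psi^2)U_1'\Big)+b\eps p\big(Q+O(|y|+\eps/b)\big)+E .
\end{split}
\end{equation}
Here $a_*$ is evaluated at $u=b+\psi$. The function $d_*\ge0$ collects the squares of the last term of \eqref{first}, and vanishes for $\psi=0$. The remainder satisfies
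\begin{equation}\label{E}
E=O\big(b|y|^3+\eps|y|^2+\eps^3\big).
\end{equation}
The factor $b$ in \eqref{E} is present because $b\ge c$ in the long case, while in the short case $D_*$ vanishes identically for $b=\eps=0$. By \eqref{flat} and $0<\beta\le2$, the coefficient of $|y|^2$ in \eqref{D} is at least $cb(\psi+\bar p)$.

At the corner, the first line of \eqref{D} vanishes, and $p=O(\eps^2)$ by \eqref{u0}. On the other hand, \eqref{corner} gives $D_*=\tau(1+O(|y|+|\tau|))$. Taking $y=0$ and using \eqref{margin}, we get
\begin{equation}\label{tau}
cb\eps^2\le\tau\le Cb\eps^2 .
\end{equation}
Together with \eqref{corner}, this proves the proposition at the corner. It also shows that $E=O(\eps^3+b\eps^2|y|)$ there. Since \eqref{E} holds after differentiation in $(\psi,u)$,
\begin{equation}\label{E2}
|E|\le C(\psi+\bar p)\big(b|y|^3+\eps|y|^2\big)+C\big(\eps^3+b\eps^2|y|\big).
\end{equation}

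In the combination $\vartheta D_{\rm short}+(1-\vartheta)D_{\rm long}$ the terms containing $y_{11}$ cancel. By \eqref{adm}, the term containing $p$ is at least $-C\eps^3$ when $|y|$ is small. Hence \eqref{margin} and \eqref{E2} yield a constant $\eta_0>0$ such that, for small $\eps/b$,
\begin{equation}\label{small}
\vartheta D_{\rm short}+(1-\vartheta)D_{\rm long}\ge cb\eps^2>0\qquad\text{whenever }|y|\le\eta_0 .
\end{equation}

\emph{Step 4: conclusion.} We return to the given $\cH$, away from the corner. Fix $\eta>0$ small compared with $\eta_0$.

Suppose first that $|Y_*|\ge\eta$ in one of the available cases. By Step 1 and \eqref{tau},
\[
B\ge-C\eps(\psi+\bar p)I,\qquad N=\lambda_*I+O(\eps\psi),\qquad P=\sqrt{\alpha'}\,\big(I+O(\eps\psi)\big),
\]
where $\alpha'=\alpha_*+O(\eps\bar p)\le1-cb\bar p$. Let $\lambda'=\lambda_*/\sqrt{\lambda_0}$. For $\psi>0$ we apply Young's inequality in the formula
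\[
\langle(I-Y_*N)^{-1}Y_*z,z\rangle=\max_{z'}\big(\langle Y_*z',z'\rangle-\langle N^{-1}(z'-z),z'-z\rangle\big).
\]
It allows us to replace $P$ by $\sqrt{\alpha'}I$ and $N$ by $\lambda'I$, at a cost of $C\eps^2\psi^2/\lambda_*\le C\eps\psi$. Thus, also for $\psi=0$,
\[
Y\ge\alpha'Y_*(I-\lambda'Y_*)^{-1}-C\eps(\psi+\bar p)I .
\]
No upper bound on $|Y_*|$ is used here.

In the short case, \eqref{start} and Lemma \ref{alg}(2) give $\mu(Y)\ge(c_\eta b-C\eps)(\psi+\bar p)>0$. In the long case $\lambda'>1$. The matrix $(I-Y_*)^{-1}$ is then positive, and its harmonic mean is at least $1$ because $\tr Y_*\ge0$. So $Y_*(I-Y_*)^{-1}$ has $\mu\ge0$. We apply Lemma \ref{alg}(2) to this matrix, with $\lambda'-1$ in place of $\lambda$, and again obtain $\mu(Y)>0$.

Suppose now that $|Y_*|<\eta$ in each available case, and that $\mu(Y)\le0$. Then $|Y|\le\eta_0$. Replace $Y$ by $Y-\mu(Y)I$. This can only increase $Y_*$, so $D_*\le0$ in each available case, by \eqref{start}. This contradicts \eqref{small}.
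\end{proof}

\begin{theorem}[$=$ \textbf{Theorem \ref{main}}]
If $\delta$ is sufficiently small, then $\Sigma$ is a slice.
\end{theorem}

\begin{proof}
By Proposition \ref{near}, it suffices to exclude $h(r_{\max})\ge1.1$. In that case $b\le1/1.1$ at $r_{\max}$. We move the wall $r_0$ inwards from $r_{\max}$, while $b\le b_0$ and $r_0\ge r_{\max}-2$. In the original variables,
\[
\frac\eps b=\frac{(n+1)m}{2fh^n},\qquad(\log h)'=b,\qquad(\log f)'=\frac{n-1}{n+1}\,\frac\eps b .
\]
So $\eps/b\le C\delta$ for all these walls, and \eqref{range} holds.

Call a wall good if, in its normalization,
\begin{enumerate}
\item[(a)] $u>u_0$ at every point of $\Sigma$ on the wall;
\item[(b)] $\Psi(\overline\Omega\cap\{r>0\})\subset\cD$.
\end{enumerate}
The wall $r_{\max}$ is good. Goodness is an open condition. Indeed, by \eqref{wall}, condition (a) gives $v\circ\Psi\le v-cr$ for $r\ge0$ near the points of $\Sigma$ on the wall. This persists for nearby walls and yields (b) near those points. Elsewhere (b) persists by compactness.

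Let $r_*$ be the infimum of the admitted $r_0$ such that all walls in $[r_0,r_{\max}]$ are good. We normalize at $r_*$. Then $u>0$ on $\Sigma\cap\{r>0\}$, and $\Psi(\overline\Omega\cap\{r>0\})\subset\overline{\cD}$. At points of the wall which are limits of points of the cap, $u\ge u_0$ by continuity. Any other point of $\Sigma$ on the wall is a local maximum of $r$. There $u=\pm1$, and $0\ge\Delta\psi=nf-u\tr A$ forces $u=1$. Hence Lemma \ref{height} applies.

By \eqref{psimax} we have $r_{\max}-r_*<2$, and $h\le b+\rho+O(\eps)$ on the cap. In the original variables this gives
\[
1.1\le h(r_{\max})\le1+\rho/b+O(\delta),
\]
and therefore $b<b_0$. So neither restriction on the walls is attained at $r_*$.

Suppose (b) fails at a point $x$. Then Lemma \ref{touch} gives a hypersurface $\Psi^{-1}(\cH)$ tangent to $\Sigma$ at $x$, with $\mu(Y)\le\mu(Y_\Sigma)=0$. This contradicts Proposition \ref{key}.

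Suppose (a) fails at $x$, so that $u=u_0$. Then $\Sigma$ is transversal to the wall at $x$. By \eqref{wall}, the restriction of $v\circ\Psi$ to $\Sigma$ vanishes at $x$ together with its gradient. It is nonpositive where $r\ge0$. So its Hessian is nonpositive on a half-space, and hence on all of $T_x\Sigma$. Again $Y\le Y_\Sigma$, contradicting Proposition \ref{key}.

Thus $r_*$ is good. By openness, this contradicts the definition of $r_*$.
\end{proof}

\section{Proof of Theorem \ref{second}}

We use a Lyapunov--Schmidt reduction, as in R. Ye \cite{Ye} and S. Brendle and M. Eichmair \cite{BE2}. The reflection identifies the sign of the obstruction. The function $F_q=(\frac1n\sum\kappa_i^q)^{1/q}$ satisfies
\[
nF_q(I+Y)=n+\tr Y-\tfrac\beta2|\mathring Y|^2+O(|Y|^3),\qquad\text{now with }\beta=1-q .
\]
By scaling, Theorem \ref{second} follows from the next statement.

\begin{theorem}[$\Rightarrow$ \textbf{Theorem \ref{second}}]
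Let $\Sigma_0$ be a Euclidean unit sphere whose center has distance $3$ from the origin, with $h$ as radial coordinate. For every small $m>0$ there are $q>1$ and a hypersurface with $F_q=1$ in $M$ which is $O(m)$-close to $\Sigma_0$ in $C^2$.
\end{theorem}

\begin{proof}
Let $o$ be the center of $\Sigma_0$, and let $t=\langle x-o,o\rangle/3$. On rotationally invariant functions, the kernel of $\Delta_0+n$ is spanned by $t$. Let $q$ range over a compact interval $[1,q_1]$. The implicit function theorem gives rotational spheres $\Sigma_q$ and numbers $z(q)$, continuous in $q$, such that
\[
F_q=1+z(q)\,t\qquad\text{on }\Sigma_q .
\]
Both $z$ and the $C^j$-distances from $\Sigma_q$ to $\Sigma_0$ are $O(m)$.

Take as wall the slice through the parallel of $\Sigma_q$ on which $u=f$. It is close to $\{t=0\}$, and $\eps$ is comparable to $m$. Let $\Psi=\iota|_M$ be the undeformed reflection fixing this wall. Let $\cH$ have initial front $\Sigma_q$.

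For $m=0$, before normalization, the front at time $s$ is the unit sphere about $e^so$, and $e^\Xi=(|x|^2-1)/9$. Hence
\[
|x-e^\Xi o|^2-1=e^\Xi\big(|x-o|^2-1\big).
\]
So beyond the wall $\Psi^{-1}(\cH)$ is the outer hemisphere of $\Sigma_0$. By Proposition \ref{refl}(2), the generator belonging to a point of height $t$ starts at height $-t$.

For small $m$, it follows that $\Psi^{-1}(\cH)$ is the normal graph of a rotational function $\phi=O(\eps)$ over the outer half of $\Sigma_q$. By \eqref{wall}, $\phi$ and $\nabla\phi$ vanish on the wall. We use \eqref{hat} with $\alpha_*=1$ and $\lambda_*=2t/3$. To first order it gives
\[
-(\Delta_0+n)\phi=-2nzt+O(\eps^2).
\]
Testing with $t$ gives $z=O(\eps^2)$. The vanishing Cauchy data, with an elliptic estimate near the pole, then give $\phi=O(\eps^2)$ in $C^2$.

Thus $\tr Y=O(\eps^2)$ on $\Sigma_q$. As in \eqref{U1}, both hypersurfaces have $Y_{11}=\eps U_1'+O(\eps^2)$. Define $\mathcal A$ and $\mathcal B$ by
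\[
\tfrac12\big(|Y_*|^2-|Y|^2\big)=\eps^2\mathcal A+O(\eps^3),\qquad\int_0^{\lambda_*}|\hat Y|^2d\sigma=\eps^2\mathcal B+O(\eps^3).
\]
These functions do not depend on $q$. By \eqref{first} and $U_1'>0$, they are positive for $0<t<1$. The trace of \eqref{hat} now gives
\[
-(\Delta_0+n)\phi=-2nzt+\eps^2(\beta\mathcal A+\mathcal B)+O(\eps^3).
\]
Testing with $t$ over the hemisphere once more, we obtain
\[
2n\,z(q)\int t^2=\eps^2\int t\,\big(\mathcal B-(q-1)\mathcal A\big)+O(\eps^3).
\]
Fix $q_1$ so large that the integral on the right is negative for $q=q_1$. For small $m$ we have $z(1)>0>z(q_1)$. Hence $z(q)=0$ for some $q\in(1,q_1)$.
\end{proof}

\end{document}
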